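# Hexagonal crystallization for the Bergman energy at small exponents on compact Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Riemann surface with a smooth positive probability form, and let $\Theta_{N,\beta}(X)$ be the least $\beta$-Bergman energy of $N$ points. We prove that there is an absolute constant $\beta_0>0$ such that, for every fixed $0<\beta\le\beta_0$, the sequence $\Theta_{N,\beta}(X)$ converges to the energy of the planar triangular lattice. All but $o(N)$ Voronoi cells of a minimizer are asymptotically regular hexagons. On flat tori the lattice value is a lower bound for every $N$, and only triangular lattices attain it.

The same argument proves Hedenmalm's planar zero packing conjecture for small exponents. We also show that the triangular lattice is not optimal for zero packing at large exponents. The main external input is the universal optimality of the triangular lattice for pair energies.

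## 1. Introduction

### 1.1. Background and motivation

On the Riemann sphere, the exponential of the Green potential of $N$ points is the Fubini–Study modulus of a polynomial divided by its geometric mean. Its $\beta$-th moment is the $\beta$-Bergman energy. Minimizing this energy asks how nearly constant the modulus of a holomorphic section can be.

Etayo, Hedenmalm and Ortega-Cerdà [EHO] showed that the minimum stays bounded in $N$ on the sphere and on tori. Hedenmalm and Xie [HX] proved this on every compact Riemann surface, together with the bounds $c_X\beta^2\le\Theta_{N,\beta}-1\le C_X\beta^2$ for $\beta\le1$. They ask in [HX, §11.2] whether optimal configurations are microscopically hexagonal, and whether a planar problem determines the limiting constant. Their question concerns the supremum of the potential, which is the endpoint $\beta=\infty$.

We answer both questions for the Bergman energy on an interval $0<\beta\le\beta_0$. The answer is exact at each such exponent. We do not compute $\beta_0$, and we do not settle the endpoint $\beta=\infty$.

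### 1.2. Setting and conventions

Let $\sigma$ be the probability form on $X$. Let $U_X$ be the mean-zero Green kernel, so that $\mathrm{dd}^cU_X(\cdot,w)=\delta_w-\sigma$ and $U_X(z,w)=\log|z-w|+O(1)$. For $W\in X^N$, put
$$V_W=\sum_{w\in W}U_X(\cdot,w),\qquad \mathcal B_\beta(W)=\int_Xe^{\beta V_W}d\sigma,\qquad \Theta_{N,\beta}(X)=\inf_W\mathcal B_\beta(W).$$
A *flat torus* carries its translation-invariant form.

In the plane, $\Delta=\partial_x^2+\partial_y^2$. Let $a=(2/\sqrt3)^{1/2}$, so that $\Lambda=a(\mathbb Z+e^{i\pi/3}\mathbb Z)$ has density one. We write $\langle f\rangle$ for the mean of a periodic function. Define the $\Lambda$-periodic function $v$ and its moments by
$$\Delta v=2\pi\Big(\sum_{\lambda\in\Lambda}\delta_\lambda-1\Big),\qquad\langle v\rangle=0,\qquad m_\beta=\langle e^{\beta v}\rangle .$$
Constants are absolute unless a dependence is indicated.

### 1.3. Statement of the main results

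The first theorem identifies the optimal constant and the microscopic structure.

**Theorem 1.3.1.** *There is an absolute constant $\beta_0\in(0,1]$ such that the following hold for $0<\beta\le\beta_0$ and every $(X,\sigma)$.*

(i) $\lim_{N\to\infty}\Theta_{N,\beta}(X)=m_\beta$.

(ii) *Suppose that $W_N\in X^N$ and $\mathcal B_\beta(W_N)\to m_\beta$. Give $X$ the conformal metric with area form $N\sigma$. For every $\varepsilon>0$, all but $o(N)$ Voronoi cells of $W_N$ are, in normal coordinates, within Hausdorff distance $\varepsilon$ of a regular hexagon of area one.*

On flat tori no limit is needed, and any two small moments can be compared. We write $\|\cdot\|_\alpha$ for the normalized $L^\alpha$ mean and $\|\cdot\|_0$ for the geometric mean.

**Theorem 1.3.2.** *Let $0\le\alpha<\beta\le\beta_0$. For every flat torus, every $N\ge1$ and every configuration $W$ of $N$ points,*
$$\frac{\|e^{V_W}\|_\beta}{\|e^{V_W}\|_\alpha}\ge\frac{\|e^{v}\|_\beta}{\|e^{v}\|_\alpha}.$$
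*Equality holds exactly when $W$ lifts to a translated triangular lattice, without multiplicities. In particular, $\mathcal B_\beta(W)\ge m_\beta$.*

Hedenmalm [H, §7] introduced the planar zero packing density
$$\rho_\beta=\liminf_{r\to\infty}\ \inf_f\frac1{\pi r^2}\int_{|z|<r}\big(|f|^\beta e^{-|z|^2}-1\big)^2dx\,dy,$$
where $f$ runs over polynomials. He conjectured, following Abrikosov, that the triangular lattice is optimal. That lattice gives the value $1-m_\beta^2/m_{2\beta}$.

**Theorem 1.3.3.** *For $0<\beta\le\beta_0/2$ we have $\rho_\beta=1-m_\beta^2/m_{2\beta}$. For all sufficiently large $\beta$ we have $\rho_\beta<1-m_\beta^2/m_{2\beta}$.*

### 1.4. The local inequality

All the lower bounds come from one planar estimate. A *potential* on an open square $Q$ is a function $V=\log|f|-\frac\pi2|z|^2$, where $f\not\equiv0$ is holomorphic on $Q$. Equivalently, $\Delta V=2\pi(\nu_V-1)$, where $\nu_V$ counts a discrete multiset, called the zeros of $V$.

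Let $w$ be a point of a discrete multiset. If $B(w,3a/2)$ contains exactly six further points, let $d_w$ be the least $d$ for which they can be labeled so that
$$|w_k-w-a\omega e^{ik\pi/3}|\le d\qquad(0\le k\le5)$$
for some $|\omega|=1$. Otherwise put $d_w=\infty$. Set $\delta_V(z)=\min(1,d_w)$, where $w$ is a zero of $V$ nearest to $z$. If there are no zeros, set $\delta_V=1$.

Finally, put $\psi_t(x)=(e^{tx}/m_t-1)/t$, $\psi_0(x)=x$, and
$$\Phi(x)=\langle v^2\rangle+2\,\frac{\psi_\beta(x)-\psi_\alpha(x)}{\beta-\alpha}.$$

**Theorem 1.4.1.** *There are $\beta_0,c,C>0$ such that, for $0\le\alpha<\beta\le\beta_0$, every potential $V$ on a square $Q$ of integer side $\ell$ satisfies*
$$\int_Q\Phi(V)\ge\ell^2\langle v^2\rangle+c\int_Q\delta_V^2-C\ell .$$

There is no boundary condition and no assumption on the number or separation of the zeros.

As $\beta\to0$, the function $\Phi$ tends to $x^2$, and $\int V^2$ is a pair energy. Two obstacles separate this observation from the theorem. First, the nonlinear correction is of order $\beta$ per point, whereas a competitor may exceed the lattice energy by arbitrarily little per point. We show that the correction varies only quadratically in a geometric defect, and that $\int V^2$ controls this defect. Second, $\Phi$ is far from quadratic for very negative $x$. We remove the large values of $V$ at a level chosen by the pigeonhole principle.

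### 1.5. Relation to earlier work

We use the universal optimality theorem of the preprint [O], which settles the planar Cohn–Kumar conjecture. Its Gaussian case is stated in Section 3.1. Quantitative rigidity for the Coulomb pair energy is announced in [R]; we do not use it.

For moments of holomorphic sections, the only sharp planar result known to us is the Abrikosov bound of Di Fratta and Slastikov [DS] and Cheng [C]. It is the case $(\alpha,\beta)=(2,4)$ of the inequality in Theorem 1.3.2, and it depends on a Fourier identity special to the fourth moment. General properties of Bergman minimizers and some spherical cases with few points appear in [HX2]. The quadratic limit as $\beta\to0$ was noted in [H]. Theorem 1.3.2 is a planar analogue of Baernstein's monotonicity conjecture on the circle, proved by Zhang [Z].

The use of lattice charts and of area to cancel linear terms follows ideas of Theil [T]. The heat-kernel decomposition is that of Petrache and Serfaty [PS]. The choice of a truncation level is a form of De Giorgi's averaging argument.

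### 1.6. Organization

Section 2 develops the geometry of the defect. Section 3 proves stability for the quadratic energy, and Section 4 proves Theorem 1.4.1. Section 5 derives the results at small exponents. Section 6 treats large exponents.

## 2. Geometry of nearly triangular configurations

### 2.1. The defect and short Gaussians

In Sections 2 and 3, $\mathbb T=\mathbb C/\ell\mathbb Z[i]$ and $A=\ell^2$. We fix a multiset $W$ of exactly $A$ points of $\mathbb T$, with counting measure $\nu$, and identify it with its periodic lift. Outer sums and cardinalities refer to one period. Let $\mathcal V_w$ be the Voronoi cell of $w$ and $A_w$ its area, shared equally among coincident points. Thus $\sum_w(A_w-1)=0$.

Fix a small absolute constant $d_0$. We call $w$ *regular* if $d_w<d_0$, and then call $w_0,\dots,w_5$ its *neighbors*. The *defect* of $W$ is
$$D=\sum_{w\text{ regular}}d_w^2+\sum_{w\text{ irregular}}(1+A_w).$$

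For regular $w$, put $x_k=|w_k-w|^2-a^2$, and let $\vartheta_k$ be the angles between consecutive bonds. Then $d_w^2\asymp\sum x_k^2+\sum(\vartheta_k-\pi/3)^2$, and $A_w$ is a smooth function of $(x,\vartheta)$. At $x=0$ it equals $\frac{a^2}4\sum\tan(\vartheta_k/2)$, which is uniformly convex in the angles. By symmetry and scaling, $\partial A_w/\partial x_k=1/(6a^2)$ at the regular hexagon. Taylor's formula gives
$$c\,d_w^2-C_0\sum_k x_k^2\le6a^2(A_w-1)-\sum_kx_k\le Cd_w^2.\tag{2.1.1}$$
These constants remain valid when $d_0$ is decreased.

A sufficiently narrow Gaussian detects the whole defect.

**Lemma 2.1.1.** *Let $e_w$ be the sum of $e^{-\gamma(|w'-w|^2-a^2)}$ over the other points $w'$ of $W$ in $B(w,3a/2)$. For all sufficiently large $\gamma$,*
$$\sum_we_w\ge6A+D.$$

*Proof.* We use the area constraint as a Lagrange multiplier. Put $G_w=e_w-6+6a^2\gamma(A_w-1)$, and let $D_w$ be the contribution of $w$ to $D$. We must show that $\sum G_w\ge\sum D_w$.

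If $w$ is regular, (2.1.1) gives
$$G_w\ge c\gamma d_w^2+\sum_k\big(e^{-\gamma x_k}-1+\gamma x_k-C_0\gamma x_k^2\big).$$
We have $e^{-y}-1+y\ge\frac13\min(y^2,|y|)$. Hence each summand is nonnegative once $d_0$ is small and $\gamma$ is large, and then $G_w\ge D_w$.

For irregular points we use Fejes Tóth's theorem [FT]: in an $a$-separated set, every Voronoi cell has area at least one, with equality only for the regular hexagon of inradius $a/2$. In the equality case, all points other than the six neighbors lie at distance at least $\sqrt3a$ from the center. By compactness, there is $\varepsilon\in(0,1)$ with the following property. If $w$ is irregular and $W\cap B(w,5)$ is $(a-\varepsilon)$-separated, then $A_w\ge1+\varepsilon$. For such $w$ and large $\gamma$ we again have $G_w\ge D_w$.

Call a point *crowded* if another point lies within distance $a-\varepsilon$ of it, and let $n$ be the number of crowded points. The uncrowded points are separated, so at most $Cn$ points lie within distance $5$ of a crowded point. For these we use the trivial bound $G_w\ge e_w+D_w-C\gamma$. A crowded point has $e_w\ge e^{\gamma\varepsilon}$. Therefore $\sum(G_w-D_w)\ge n(e^{\gamma\varepsilon}-C\gamma)\ge0$. ∎

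### 2.2. Cancellation of first-order terms

For an integer $r\ge10$, put
$$\kappa_{w,r}^2=\sum_{|w'-w|<2r}\min(d_{w'},d_0)^2 .$$
Call $w$ *$r$-regular* if $\kappa_{w,r}\le c_0r^{-3}$, where $c_0$ is a small absolute constant. Regular points are separated, so
$$\sum_{w\text{ regular}}\kappa_{w,r}^2\le Cr^2D,\qquad\#\{w\text{ not }r\text{-regular}\}\le Cr^8D.\tag{2.2.1}$$

Let $\Lambda_r$ consist of the lattice points at graph distance at most $r$ from $0$. A *chart* at an $r$-regular point $w$ is a map $\phi:\Lambda_r\to W$ with $\phi(0)=w$ which sends elementary triangles to equally oriented triples of mutual neighbors.

Each bond near $w$ has exactly one common neighbor on either side, and six triangles close up around each vertex. Thus a choice of the neighbor $\phi(a)$ extends uniquely, layer by layer, to a chart, and there are exactly six charts at $w$. The sides and angles of each triangle differ from the equilateral ones by $O(\kappa_{w,r})$. Summing along paths of length $O(r)$ gives
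$$|\phi(\lambda)-w-\omega\lambda|\le Cr^2\kappa_{w,r}\le10^{-2},\tag{2.2.2}$$
where $\omega$ is the direction of $\phi(a)-w$. In particular, $\phi$ is injective. Every point of $B(w,r/2)$ is within $0.9a$ of the image, which consists of regular points. Hence the image contains $W\cap B(w,r/2)$.

The next lemma says that the lattice is a critical point of every smooth local energy at fixed density.

**Lemma 2.2.1.** *Let $F$ be a function of $\phi\in\mathbb C^{\Lambda_r}$, invariant under rotations and translations of the plane. Suppose that $F$ and its partial derivatives of order at most two are bounded by $1$ on $\{|\phi-\mathrm{id}|_\infty\le10^{-2}\}$. Summing over the charts at all $r$-regular points, we have*
$$\Big|\frac16\sum_\phi F(\phi)-A\,F(\mathrm{id})\Big|\le Cr^{12}D.$$

*Proof.* We express the linear part of $F$ through bond lengths, whose sum is fixed to first order by the area.

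After a rigid motion, $\phi=\mathrm{id}+\xi$ with $\xi(0)=0$ and $\xi(a)\in\mathbb R$. For a directed lattice bond $b=(\lambda,\lambda')$, put
$$\xi_b=\frac{\xi(\lambda')-\xi(\lambda)}{\lambda'-\lambda},\qquad x(\phi b)=|\phi(\lambda')-\phi(\lambda)|^2-a^2=2a^2\operatorname{Re}\xi_b+O(|\xi|_\infty^2).$$
The three sides of a triangle satisfy $\xi_{b_1}+e^{2\pi i/3}\xi_{b_2}+e^{4\pi i/3}\xi_{b_3}=0$. So their imaginary parts differ by $O(\max_b|\operatorname{Re}\xi_b|)$. It follows that $|\xi|_\infty\le Cr^2\max_b|\operatorname{Re}\xi_b|$ for every normalized $\xi$.

By duality, $dF(\mathrm{id})\xi=2a^2\sum_bc_b\operatorname{Re}\xi_b$, with coefficients depending only on $F$ and satisfying $\sum|c_b|\le Cr^4$. Taylor's formula and (2.2.2) give
$$F(\phi)=F(\mathrm{id})+\sum_bc_b\,x(\phi b)+O(r^8\kappa_{w,r}^2).$$

Fix $b$. A chart is determined by the image of one directed bond. Thus $\phi\mapsto\phi b$ injects the charts into the set of directed bonds issuing from regular points. There are at least $6A-Cr^8D$ charts and at most $6A$ such bonds. By (2.1.1),
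$$\sum_\phi x(\phi b)=\sum_{w\text{ regular}}\sum_kx_k+O(r^8D)=6a^2\sum_{w\text{ regular}}(A_w-1)+O(r^8D).$$
The last sum equals $-\sum_{w\text{ irregular}}(A_w-1)=O(D)$. Together with (2.2.1), this proves the lemma. ∎

### 2.3. Transplanting periodic functions

Call a function on $\mathbb C$ *symmetric* if it is invariant under rotation by $\pi/3$. For regular $w$, choose $|\omega_w|=1$ with $\omega_w^{-6}\sum_k(w_k-w)^6>0$. For symmetric $k$, define
$$k_w(z)=k\big(\bar\omega_w(z-w)\big),\qquad \mathsf Sk=\sum_{w\text{ regular}}k_w,\qquad k^\sharp=\sum_{\lambda\in\Lambda}k(\cdot-\lambda).$$
The sum defining $\mathsf Sk$ runs over the whole lift, so $\mathsf Sk$ is a function on $\mathbb T$.

Let $\mathcal K$ be the space of symmetric functions supported in $|z|\le0.6a$ for which $\|k\|=\|k\|_{L^2}+\|k\|_{C^2(|z|\ge0.3a)}$ is finite. We also write $\|k\|_*=\max_{j\le2}\sup_z(1+|z|)^{20}|\nabla^jk|$ and $\kappa_w=\kappa_{w,10}$.

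**Lemma 2.3.1.** (a) *For $k,h\in\mathcal K$,*
$$\int_{\mathbb T}\mathsf Sk=A\langle k^\sharp\rangle+O(\|k\|D),\qquad\int_{\mathbb T}\mathsf Sk\,\mathsf Sh=A\langle k^\sharp h^\sharp\rangle+O(\|k\|\|h\|D).$$

(b) *For symmetric $k\in C^2(\mathbb C)$, we have $\int_{\mathbb T}\mathsf Sk\,d\nu=Ak^\sharp(0)+O(\|k\|_*D)$.*

(c) *If $k\in\mathcal K$ and $w$ is $10$-regular, then $|\mathsf Sk-(k^\sharp)_w|\le C\|k\|\kappa_w$ on $\mathcal V_w$.*

*Proof.* (a) The first formula holds because there are $A-O(D)$ regular points. The second integral is the sum over regular $w$ of $\int_{\mathbb C}k_w\,\mathsf Sh$, and each term is $O(\|k\|\|h\|)$. For $10$-regular $w$, the term equals $\int kh+\sum_j\int k_wh_{w_j}$. The support of $k_w$ stays more than $0.3a$ from each neighbor $w_j$. Hence this is a $C^2$ function of the chart, with value $\langle k^\sharp h^\sharp\rangle$ at the identity. Apply Lemma 2.2.1 and (2.2.1).

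(b) Use radial cutoffs to split $k$ into pieces $k^{(r)}$, $r=10\cdot2^j$, supported in $|z|<r/2$ and of $C^2$ norm at most $Cr^{-20}\|k\|_*$. At an $r$-regular point, $\sum_{w'}k^{(r)}_w(w')$ is a function of the chart whose derivatives up to order two are $O(r^{-16}\|k\|_*)$. The other regular points $w$ take part in at most $Cr^{10}D$ pairs with $|w-w'|<r/2$. By Lemma 2.2.1, the total error for this piece is $O(r^{-4}\|k\|_*D)$, which is summable.

(c) The term centered at $w$ is the same in both sums. All other terms are evaluated where $k$ is $C^2$. Their centers and frames differ by $O(\kappa_w)$, by (2.2.2). ∎

Fix a smooth $\zeta\in\mathcal K$ with $\zeta\ge0$ and $\zeta^\sharp=1$. This is possible because the covering radius $a/\sqrt3$ is less than $0.6a$. Necessarily $\zeta=1$ on $B(0,0.4a)$.

For a symmetric $\Lambda$-periodic function $f$, put
$$[f]=\langle f^2\rangle^{1/2}+\|f\|_{C^2(\operatorname{dist}(\cdot,\Lambda)\ge0.1a)},\qquad\mathsf Tf=\mathsf S(\zeta f).$$
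If $\langle f\rangle=0$, let $g$ be the periodic mean-zero solution of $\Delta g=f$, and put $\tilde f=\Delta(\zeta g)$. Then $\tilde f^\sharp=f$. Elliptic estimates give $\|\tilde f\|+\|g\|_\infty\le C[f]$.

This second transplant can be integrated against a potential.

**Lemma 2.3.2.** *Let $u\in L^2(\mathbb T)$ satisfy $\Delta u=2\pi(\nu-1+\mu)$, where $\mu$ is a signed measure of total variation $\|\mu\|$. If $\langle f\rangle=0$, then*
$$\int_{\mathbb T}u\,\mathsf S\tilde f=A\langle vf\rangle+O\big([f](D+\|\mu\|)\big).$$

*Proof.* The integral equals $2\pi\int\mathsf S(\zeta g)\,d(\nu-1+\mu)$. The support of $(\zeta g)_w$ contains no point of $W$ except $w$, and $\int\zeta g=\langle g\rangle=0$. So each regular point contributes $2\pi g(0)=\langle vf\rangle$ to the integral against $\nu-1$. The measure $\mu$ contributes $O([f]\|\mu\|)$. ∎

## 3. Stability of the quadratic energy

### 3.1. The external input

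The universal optimality theorem has the following Gaussian case.

**Theorem 3.1.1** ([O]). *For every $\gamma>0$, the lattice $\Lambda$ minimizes the energy per point for the interaction $e^{-\gamma|w-w'|^2}$ among periodic planar configurations of density one.*

Let $p_t(z)=(4\pi t)^{-1}e^{-|z|^2/4t}$. For a signed measure $\tau$ on $\mathbb T$, put
$$E_t(\tau)=\int_{\mathbb T}p_t*\tau\,d\tau=\int_{\mathbb T}(p_{t/2}*\tau)^2,\qquad\theta(t)=p_t^\sharp(0)-1 .$$
Theorem 3.1.1 extends to multisets by continuity, and it gives
$$E_t(\nu-1)\ge A\theta(t)\qquad(t>0).\tag{3.1.1}$$

### 3.2. The stability estimate

Put $P=\mathsf S\tilde v$. The excess of the quadratic energy controls both the defect and the distance to this model.

**Proposition 3.2.1.** *Let $u$ and $\mu$ be as in Lemma 2.3.2. Suppose that each unit square contains at most $M$ points of $W$, where $M\ge1$. With $Y=\int_{\mathbb T}(u-P)^2$, we have*
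$$\int_{\mathbb T}u^2\ge A\langle v^2\rangle+c(D+Y)-CM\|\mu\|.$$

*Proof.* Short times supply the defect, intermediate times are covered by (3.1.1), and long times are handled by a test function.

Put $\tau=\nu-1+\mu$. Since $\int_0^\infty te^{-t|\xi|^2}dt=|\xi|^{-4}$, Parseval's identity gives
$$\mathcal E:=\int_{\mathbb T}u^2-A\langle v^2\rangle\ge4\pi^2\int_0^\infty t\big(E_t(\tau)-A\theta(t)\big)dt.\tag{3.2.1}$$

*Short times.* Let $\gamma=1/4t$. Let $k$ be $e^{-\gamma(|z|^2-a^2)}$ times a fixed radial cutoff with values in $[0,1]$, which vanishes for $|z|\le1.5a$ and equals $1$ for $|z|\ge1.7a$. The second shell of $\Lambda$ has radius $\sqrt3a>1.7a$. Discarding positive terms and using Lemmas 2.1.1 and 2.3.1(b), we get
$$4\pi te^{\gamma a^2}\big(E_t(\nu-1)-A\theta(t)\big)\ge\sum_we_w+\int\mathsf Sk\,d\nu-A\big(6+k^\sharp(0)\big)\ge(1-C\|k\|_*)D.$$
Here $\|k\|_*\to0$ as $t\to0$. Combining this with (3.1.1), we find $c_1>0$ such that
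$$\int_0^{t_1}t\big(E_t(\nu-1)-A\theta(t)\big)dt\ge c_1D\qquad\text{for every }t_1\ge1.\tag{3.2.2}$$
Moreover, $E_t(\mu)\ge0$ and $|p_t*(\nu-1)|\le CM(1+1/t)$. Hence
$$E_t(\tau)\ge E_t(\nu-1)-CM(1+1/t)\|\mu\|.\tag{3.2.3}$$

*Long times.* For $t\ge1$, put $f_t=p_{t/2}^\sharp-1$ and $k_t=p_{t/2}*(\zeta f_t)$. The Fourier series of $f_t$ shows that $\|f_t\|_{C^2}\le Ce^{-t}$. Therefore $\|k_t\|_*+\|\mathsf Sk_t\|_\infty\le Ct^{10}e^{-t}$. We also have
$$\int k_t=0,\qquad k_t^\sharp(0)=\langle f_t^2\rangle=\theta(t).$$
Expand $\int(p_{t/2}*\tau-\mathsf Tf_t)^2\ge0$ and apply Lemma 2.3.1. This gives
$$E_t(\tau)\ge2\int\mathsf Sk_t\,d\tau-\int(\mathsf Tf_t)^2\ge A\theta(t)-Ct^{10}e^{-t}(D+\|\mu\|).\tag{3.2.4}$$

Choose $t_1$ so that $C\int_{t_1}^\infty t^{11}e^{-t}dt\le c_1/2$. Then (3.2.1)–(3.2.4) yield $\mathcal E\ge cD-CM\|\mu\|$.

Finally, by Lemmas 2.3.1(a) and 2.3.2, both $\int P^2$ and $\int uP$ equal $A\langle v^2\rangle+O(D+\|\mu\|)$. Thus $Y=\mathcal E+O(D+\|\mu\|)$. The last two estimates prove the proposition. ∎

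## 4. Proof of the local inequality

### 4.1. The nonlinearity

Write $\Phi(x)=x^2+R(x)$. The definition of $\psi_t$ gives $\langle\psi_t(v)\rangle=0$ and $\langle\psi_t'(v)\rangle=1$. Hence
$$\langle R(v)\rangle=\langle R'(v)\rangle=0.\tag{4.1.1}$$
Now $\Phi-\langle v^2\rangle$ is the average of $2\partial_t\psi_t$ over $t\in[\alpha,\beta]$, and $2\partial_t\psi_t=x^2-\langle v^2\rangle$ at $t=0$. Taylor's formula in $t$ gives
$$|R^{(j)}(x)|\le C\beta(1+|x|)^3e^{\beta\max(x,0)}\qquad(0\le j\le3).\tag{4.1.2}$$
In particular, $[R(v)]$, $[R'(v)]$ and $[vR'(v)]$ are $O(\beta)$.

Similarly, $\Phi'(x)$ is the average of $2(x-m_t'/m_t)e^{tx}/m_t$, where $0\le m_t'\le Ct$. For small $\beta$, this shows that $\Phi'<0$ on $x<0$ and $\Phi'\ge x$ on $x\ge1$. Given $H\ge1$, we may take $\beta_0$ so small that $|R|\le\frac12$ on $[-H,H]$. Then
$$\Phi_1(x):=1+\Phi(x)\ge\tfrac12\max(x,-H)^2\qquad(x\in\mathbb R).\tag{4.1.3}$$
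The number $H$ is fixed in Section 4.4.

### 4.2. Truncation

We may assume that $\int_Q\Phi(V)<\infty$. Divide $Q$ into unit squares $q$, and write $nq$ for the concentric square of side $n$. Call $q$ *interior* if $7q\subset Q$, and then put
$$M_q^2=\int_{7q}\Phi_1(V).$$

Fix a level $1\le L\le H/2$. Let $n(L)$ be the number of interior squares with $M_q>L$. Call $q$ *good* if it is interior and $M_q\le L$, and *bad* otherwise. The number of bad squares is $b=n(L)+O(\ell)$.

Let $q$ be good, with center $z_q$. The function $V+\frac\pi2|z-z_q|^2$ is subharmonic. By (4.1.3) and the sub-mean value inequality, $V\le CL$ on $6q$. By (4.1.3) again, $V\ge-2L$ at some point of $q$. The Riesz decomposition on $6q$ and Harnack's inequality now give
$$\nu_V(3q)+\|V\|_{L^3(3q)}+\|\nabla V\|_{L^1(3q)}\le CL.\tag{4.2.1}$$
With (4.1.2), this implies
$$\int_q|R(V)|\le C_L\beta.\tag{4.2.2}$$

Choose a smooth cutoff $0\le\eta\le1$ with bounded first and second derivatives. We require that $\eta=0$ near the bad squares and that $\eta=1$ at distance at least $1$ from them. Then $u=\eta V$ vanishes near $\partial Q$, so it is a function on $\mathbb T$.

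Let $\nu_0$ count the zeros of $V$ in the good squares. We have
$$\Delta u=2\pi\eta(\nu_V-1)+2\nabla\eta\cdot\nabla V+V\Delta\eta.$$
By (4.2.1), this differs from $2\pi(\nu_0-1)$ by a measure of total variation at most $CLb$. Integration over $\mathbb T$ gives $|\nu_0(\mathbb T)-A|\le CLb$.

Delete any excess points, or distribute the missing points evenly among the bad squares. This produces a multiset $W$ of exactly $A$ points, for which $\|\mu\|\le CLb$ and $M\le CL$. Proposition 3.2.1 gives
$$\int_Q\eta^2V^2\ge A\langle v^2\rangle+c(D+Y)-CL^2b.\tag{4.2.3}$$

### 4.3. The nonlinear remainder

The essential feature of the next estimate is that it has no term proportional to the area.

**Lemma 4.3.1.** *We have $\big|\int_Q\eta^2R(V)\big|\le C_L\beta\,(D+Y+b)$.*

*Proof.* We approximate $R(V)$ to second order by an expression that Section 2.3 allows us to integrate.

Put $f_0=R(v)$ and $f_1=R'(v)$. By (4.1.1), we may define $P_1=\mathsf S\tilde f_1$. Let $Z=\mathsf T1$ and
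$$\mathcal R=\mathsf T(f_0-vf_1)+(1-Z)\,\mathsf Tf_0+uP_1+P\,(\mathsf Tf_1-P_1).$$
By Lemmas 2.3.1(a) and 2.3.2, the main terms of the four integrals are $A\langle f_0-vf_1\rangle$, $0$, $A\langle vf_1\rangle$ and $0$. Since $\langle f_0\rangle=0$,
$$\Big|\int_{\mathbb T}\mathcal R\Big|\le C\beta(D+Lb).\tag{4.3.1}$$

Put $y_w^2=\int_{B(w,3)}(u-P)^2$. Call $w$ *perfect* if:

- it is $10$-regular and $y_w\le1$;
- $\eta=1$ on $B(w,5)$, and no point was deleted from this disk.

With $s_w=\kappa_w+y_w$, we have $\sum_{w\text{ regular}}s_w^2\le C(D+Y)$. Hence there are at most $C(D+Y+Lb)$ imperfect points.

Let $w$ be perfect. We have $\Delta\tilde v=2\pi\delta_0+h$, where $h$ is smooth and $h^\sharp=-2\pi$. On $B(w,3)$ the point masses of $\Delta V$ and $\Delta P$ agree. So (2.2.2) gives $\Delta(V-P)=-2\pi-\mathsf Sh=O(\kappa_w)$ there. The interior estimate for Poisson's equation and Lemma 2.3.1(c) yield
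$$|V-P|+|V-v_w|\le Cs_w\quad\text{on }\mathcal V_w .$$

Let $z\in\mathcal V_w$, and let $w'$ satisfy $\zeta_{w'}(z)\ne0$. If $w'\ne w$, then $z$ lies at distance more than $0.3a$ from $W$, so $v_{w'}(z)=v_w(z)+O(\kappa_w)$. In either case, with $\Gamma=(1+|v_w|)^3$, Taylor's formula at the point $z$ gives
$$R(V)=R(v_{w'})+R'(v_{w'})(V-v_{w'})+O(\beta s_w^2\Gamma).$$
Multiplying by $\zeta_{w'}$ and summing, we obtain
$$Z\,R(V)=\mathsf T(f_0-vf_1)+V\,\mathsf Tf_1+O(\beta s_w^2\Gamma).$$
Consequently,
$$R(V)-\mathcal R=(1-Z)\big(R(V)-\mathsf Tf_0\big)+(V-P)(\mathsf Tf_1-P_1)+O(\beta s_w^2\Gamma).$$
By Lemma 2.3.1(c), the four factors are $O(s_w)$, $O(\beta s_w\Gamma)$, $O(s_w)$ and $O(\beta s_w)$. Since $\int_{\mathcal V_w}\Gamma\le C$, the integral of $|R(V)-\mathcal R|$ over all perfect cells is at most $C\beta(D+Y)$.

A point $z$ outside the perfect cells is either within distance $2$ of an imperfect point or at distance more than $2$ from $W$. In the second case, $B(z,1)$ is covered by irregular cells, whose total area is at most $D$. Hence the complement of the perfect cells meets at most $C(D+Y+Lb)$ unit squares. On each of them, (4.2.1) and (4.2.2) give $\int(\eta^2|R(V)|+|\mathcal R|)\le C_L\beta$. Together with (4.3.1), this proves the lemma. ∎

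### 4.4. Choice of the level

It remains to absorb the truncation error $L^2n(L)$.

*Proof of Theorem 1.4.1.* Put $J=\int_Q(1-\eta^2)\Phi_1(V)\ge0$. Suppose that $\beta$ is small in terms of $L$. Since $\int_Q(1-\eta^2)\le Cb$, estimate (4.2.3) and Lemma 4.3.1 give
$$\int_Q\Phi(V)-A\langle v^2\rangle\ge c(D+Y+J)-CL^2\big(n(L)+\ell\big).\tag{4.4.1}$$
Here $c$ and $C$ do not depend on $L$.

For every interior square, (4.2.2) and the bound $\int_{7q}P^2\le C$ show that
$$M_q^2\le C_1+2\int_{7q}(u-P)^2+\int_{7q}(1-\eta^2)\Phi_1(V),$$
again for $\beta$ small in terms of $L$, with an absolute $C_1\ge1$. Put $L_0=\sqrt{2C_1}$. Summing over the squares with $M_q>L_0$, we get
$$\Sigma:=\sum_{M_q>L_0}M_q^2\le C(Y+J).\tag{4.4.2}$$

The quantity $\Sigma$ does not depend on $L$. For $L_j=2^jL_0$, a geometric sum gives $\sum_{j\ge1}L_j^2\,n(L_j)\le\frac43\Sigma$. So, for any $K$, some $L\in\{L_1,\dots,L_K\}$ satisfies $L^2n(L)\le2\Sigma/K$.

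We now fix the constants in order. First choose an absolute $K$ so large that this error is absorbed through (4.4.1) and (4.4.2). Next put $H=2L_K$. Finally choose $\beta_0$ small enough for $H$ and for all of $L_1,\dots,L_K$. At the selected level,
$$\int_Q\Phi(V)-A\langle v^2\rangle\ge c(D+\Sigma)-C\ell .$$

If $w$ is regular and $B(w,5)$ meets no bad square and contains no deleted point, then $\delta_V=d_w$ almost everywhere on $\mathcal V_w$. The rest of $Q$ has area at most $C(D+Lb)$. Since $n(L)\le\Sigma$, we obtain $\int_Q\delta_V^2\le C(D+\Sigma+\ell)$. This proves the theorem. ∎

## 5. Proofs of the main results

### 5.1. Flat tori

*Proof of Theorem 1.3.2.* Rescale the torus to have area $N$. Add a constant to $V_W$ so that the resulting function $V$ satisfies $\|e^V\|_\alpha=\|e^v\|_\alpha$, that is, $\langle\psi_\alpha(V)\rangle=0$. The lift of $V$ is a periodic potential. Letting $\ell\to\infty$ in Theorem 1.4.1 gives
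$$\langle e^{\beta V}\rangle\ge m_\beta\big(1+c\beta(\beta-\alpha)\langle\delta_V^2\rangle\big).$$
This proves the inequality. Equality forces $d_w=0$ for every $w$, so the lift is a congruent copy of $\Lambda$. Conversely, for such a lift, $V_W$ is $v$ composed with a rigid motion. ∎

### 5.2. The lower bound on a general surface

Fix $\ell$. For large $N$ there are disjoint coordinate squares $Q_j\subset X$ of side $\ell$ which cover all but $o(1)$ of the measure, and on which $N\sigma=(1+o(1))\,dx\,dy$ uniformly. To construct them, cut finitely many disjoint charts into squares of side $N^{-1/4}$. In each of these, dilate the coordinate so that $N\sigma$ has density one at the center, and subdivide.

Let $\varphi_j$ be the logarithmic potential of the measure $N\sigma-dx\,dy$ on $Q_j$. Then $\varphi_j=o(1)$ uniformly, and $V_j=V_W+\varphi_j$ is a potential on $Q_j$.

Take $\alpha=0$. Since $V_W$ has mean zero,
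$$\int_X\Phi(V_W)\,d\sigma=\langle v^2\rangle+\frac2{\beta^2}\Big(\frac{\mathcal B_\beta(W)}{m_\beta}-1\Big).$$
We have $2+\Phi\ge1$ and $|\Phi'|\le C_\beta(2+\Phi)$. Hence $2+\Phi(V_W)=(1+o(1))(2+\Phi(V_j))$ on $Q_j$. Applying Theorem 1.4.1 in each square, we obtain
$$\frac2{\beta^2}\Big(\frac{\mathcal B_\beta(W)}{m_\beta}-1\Big)\ge\frac cN\sum_j\int_{Q_j}\delta_{V_j}^2-\frac C\ell-o(1),\tag{5.2.1}$$
uniformly in $W$. Letting $N\to\infty$ and then $\ell\to\infty$ gives $\liminf\Theta_{N,\beta}\ge m_\beta$.

*Proof of Theorem 1.3.1(ii).* Let $0<d<d_0$. Consider the points with $d_w\le d$ that lie at distance at least $3$ from the boundary of their square. By (5.2.1), their cells have total area at least $N(1-Cd^{-2}\ell^{-1}-o(1))$. Each such cell has area at most $1+Cd$ and is within $Cd$ of a regular hexagon of area one. Passing to the metric of $N\sigma$ changes it by $o(1)$. Hence, when $Cd<\varepsilon$, the proportion of cells with the required property is at least $1-Cd-Cd^{-2}\ell^{-1}-o(1)$. Let $N\to\infty$, then $\ell\to\infty$, and then $d\to0$. ∎

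### 5.3. The matching construction

We glue lattice models by solving a $\bar\partial$ equation, and then correct the geometric mean. Constants in this subsection may depend on $(X,\sigma)$.

*Proof of Theorem 1.3.1(i).* Only the upper bound remains. Let $\mathcal L$ be a Hermitian line bundle of degree one and curvature $\sigma$. By the Poincaré–Lelong formula, the zero divisor of a nonzero section $s\in H^0(X,\mathcal L^N)$ has energy
$$\exp\Big(-\beta\int_X\log|s|\,d\sigma\Big)\int_X|s|^\beta d\sigma.\tag{5.3.1}$$

On $Q_j$, the function $e^{v-\varphi_j}$ is the norm of a local holomorphic section of $\mathcal L^N$. Cut off each of these sections in a boundary strip of width one, and add them. In the metric of $N\sigma$, the sum $\tilde s$ satisfies $\int|\bar\partial\tilde s|^2d\sigma\le C/\ell$. For large $N$, Hörmander's estimate gives a holomorphic section $s_N$ with $\int|s_N-\tilde s|^2d\sigma\le C/\ell$.

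Let $\ell$ tend to infinity slowly with $N$. Then the $s_N$ are bounded in $L^2(\sigma)$, and the distribution of $|s_N|$ converges to that of $e^v$. In particular, $\int|s_N|^\beta d\sigma\to m_\beta$.

By [HX, Theorems 3.1.1 and 7.1.1], for large $N$ there are sections $t_N\in H^0(X,\mathcal L^N)$ with $|t_N|\le C$ and $\int\log^2|t_N|\,d\sigma\le C$. Fix $\varepsilon>0$. Averaging over a phase and using Jensen's formula, we find a section $s_N'=s_N+\varepsilon e^{i\vartheta}t_N$ with
$$\int\log|s_N'|\,d\sigma\ge\int\max\big(\log|s_N|,\log|\varepsilon t_N|\big)\,d\sigma .$$

Let $0<r<1$. On $\{|s_N|\ge r\}$ we use the first entry of the maximum. Its integral tends to $\langle v\mathbf 1_{\{v\ge\log r\}}\rangle\ge0$. The complementary set has limiting measure $O(r^2)$. There we use the second entry, which contributes at least $-C_\varepsilon r-o(1)$ by the Cauchy–Schwarz inequality. Letting $r\to0$ gives $\liminf\int\log|s_N'|\,d\sigma\ge0$.

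Since $\beta\le1$, we also have $\int|s_N'|^\beta d\sigma\le m_\beta+C\varepsilon^\beta+o(1)$. By (5.3.1), $\limsup\Theta_{N,\beta}\le m_\beta+C\varepsilon^\beta$. Now let $\varepsilon\to0$. ∎

### 5.4. Zero packing at small exponents

*Proof of the first part of Theorem 1.3.3.* Put $\kappa=m_\beta/m_{2\beta}$. After a dilation of the plane, every $|f|^\beta e^{-|z|^2}$ with $f\ne0$ has the form $\kappa e^{\beta V}$ for a potential $V$. Direct expansion gives
$$(\kappa e^{\beta x}-1)^2=1-\frac{m_\beta^2}{m_{2\beta}}+2\beta\,\frac{m_\beta^2}{m_{2\beta}}\big(\psi_{2\beta}(x)-\psi_\beta(x)\big).$$
Apply Theorem 1.4.1 with the exponents $(\beta,2\beta)$. It shows that the mean of $(\kappa e^{\beta V}-1)^2$ over any square of side $\ell$ is at least $1-m_\beta^2/m_{2\beta}-C/\ell$. The integrand is nonnegative, so packing large disks with such squares proves the lower bound. The choice $f=0$ gives the larger value $1$.

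For the upper bound, take $V=v$ and approximate the corresponding entire function by Taylor polynomials on each disk. ∎

## 6. Large exponents

### 6.1. Failure of triangular zero packing

A restriction on the exponent is necessary in Theorems 1.3.2 and 1.3.3. At large exponents, a potential with long flat ridges does better than one with isolated peaks.

*Proof of the second part of Theorem 1.3.3.* For any periodic potential $u$, optimizing the additive constant gives $\rho_\beta\le1-\langle e^{\beta u}\rangle^2/\langle e^{2\beta u}\rangle$. We compare this ratio for two lattices.

The Green function of a flat torus has at most five critical points [LW]. For $v$, symmetry identifies them as the three half-periods and the two triangle centers. The function $v(2z)$ is the sum of $v(z)$ and its three translates by half-periods. Likewise, $v(i\sqrt3z)$ is the sum of $v(z)$ and its two translates by centers. Letting $z\to0$ gives the critical values $\frac13\log2$ and $\frac14\log3$, respectively. So the maxima are the centers, where symmetry forces the Hessian to be $-\pi I$. Laplace's method gives $m_\beta^2/m_{2\beta}=O(1/\beta)$.

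The rectangular lattice $t^{-1}\mathbb Z+it\mathbb Z$ has a periodic potential which, for $0\le y\le t$, equals
$$u=-\pi\Big(y-\frac t2\Big)^2+\sum_{n\ge0}\log\big|1-e^{2\pi it(z+int)}\big|+\sum_{n\ge1}\log\big|1-e^{-2\pi it(z-int)}\big|.$$
Take $t=\log\beta$. The two sums are uniformly bounded above. On $|y-t/2|\le t/4$ they are $O(e^{-\pi t^2/2})=o(1/\beta)$. Therefore
$$\frac{\langle e^{\beta u}\rangle^2}{\langle e^{2\beta u}\rangle}\sim\frac{\sqrt2}{\sqrt\beta\,\log\beta},$$
which exceeds $m_\beta^2/m_{2\beta}$ for large $\beta$. ∎

### 6.2. The packing constant

This example does not apply to the Bergman energy itself, where the second norm is the geometric mean. At the endpoint $\beta=\infty$ there is an elementary bound.

On a flat torus of area $N$, the function $\phi=\frac\pi2\operatorname{dist}(\cdot,W)^2$ satisfies $\Delta\phi\le2\pi$ and vanishes on $W$. Fejes Tóth's moment theorem [FT] says that the mean of $\operatorname{dist}(\cdot,W)^2$ is at least the hexagonal value $5/(18\sqrt3)$. Hence
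$$\sup V_W\ge\frac1N\int V_W\Big(1-\frac{\Delta\phi}{2\pi}\Big)=\frac1N\int\phi\ge\frac{5\pi}{36\sqrt3}=0.2519\ldots,$$
whereas the triangular lattice gives $\frac14\log3=0.2746\ldots$. The gap leaves the following question.

**Problem 6.2.1.** Does Theorem 1.3.1 hold for every $\beta>0$? Does the optimal packing constant $q_N$ of [HX] converge to $\frac14\log3$?
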